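\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title[Fractional moments without change of measure]{Fractional moments of the Stochastic Heat Flow and 2D directed polymers without change of measure}
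\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82B44; Secondary: 60K35, 82D60.}
\keywords{Directed polymer, fractional moment, Schur test, Stochastic Heat Flow}

\begin{document}

\begin{abstract}
Berger, Turchi and Zygouras bounded the fractional moments of the Critical 2D Stochastic Heat Flow, averaged on a ball, by a negative power of the second moment. Their bound is uniform in all parameters and also holds for 2D directed polymers. We give a short proof of both theorems. Concavity allows one to smooth the initial condition, after which a third-order Taylor bound shows that the half moment contracts over a block of time. Iterating this inequality covers the subcritical, critical and supercritical regimes. No change of measure or hypercontractivity theorem is used, and all the required moment estimates are proved here.
\end{abstract}

\maketitle

\section{Introduction and main results}

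The Critical 2D Stochastic Heat Flow (SHF) of Caravenna, Sun and Zygouras \cite{CSZ23} is the scaling limit of planar directed polymers in the critical window. It plays the role of a solution to the two-dimensional heat equation with multiplicative white noise. Its average on a ball has mean one, but is typically small when the ball is small, the time is long or the disorder is strong. Berger, Turchi and Zygouras \cite{BTZ26} quantified these three effects in a single estimate on fractional moments. The purpose of this article is to prove their estimate by a simpler method.

\subsection{Main result for the SHF}

Let $\sZ_t^\vt(\mathrm{d}x)$ be the one-time marginal of the SHF with disorder parameter $\vt\in\R$, normalized as in Theorem~\ref{thm:CSZ} below. Write $\sZ_t^\vt(\varphi)$ for the integral of $\varphi$ against this measure. Let $\cU_r$ be the uniform probability density on the disc $\{|x|\le r\}$, and let
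\[
  \cV(T)\coloneqq\int_0^\infty\frac{T^s}{\Gamma(s+1)}\dd s
\]
be the Volterra function. The following statement is Theorem~1.1 of \cite{BTZ26}.

\begin{theorem}[SHF averaged on a ball]\label{thm:SHF}
There are absolute constants $C,c>0$ such that, whenever $p\in(0,1)$, $t>0$, $\vt\in\R$ and $0<r\le\sqrt t$,
\begin{align}
  \EE\bigl[\sZ_t^\vt(\cU_r)^p\bigr]&\le C\,\EE\bigl[\sZ_t^\vt(\cU_r)^2\bigr]^{-c\,p(1-p)},\label{eq:SHF1}\\
  \EE\bigl[\sZ_t^\vt(\cU_r)^p\bigr]&\le C\Bigl(1+\log\Bigl(1+\frac t{r^2}\Bigr)\cV(t\e^\vt)\Bigr)^{-c\,p(1-p)}.\label{eq:SHF2}
\end{align}
\end{theorem}

\subsection{Non-uniform results}

More is known when $t$ and $\vt$ are fixed and $r\downarrow0$. In that limit Huang \cite{Hua26} announced the exponent $-\frac12p(1-p)+o(1)$. Liu and Xie \cite{LX26} then proved \eqref{eq:SHF1} for small $r$ with $c=\frac12$ and with $C$ depending on $t,\vt,p$. They also proved the reverse inequality, with $C=1$ and $c=\frac12$, for all parameters. These results do not contain Theorem~\ref{thm:SHF}, whose point is uniformity. Like \cite{BTZ26}, we do not obtain the optimal $c$.

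\subsection{Main result for directed polymers}

Put $\N=\{1,2,\dots\}$. Let $(\omega(n,x))_{n\in\N,x\in\Z^2}$ be i.i.d., centered and of unit variance, with $\lambda(\beta)\coloneqq\log\EE[\e^{\beta\omega}]$ finite for $|\beta|\le3$. For a probability mass function $f$ on $\Z^2$, let $\bP_f$ be the law of the simple random walk $S$ with $S_0\sim f$. We write $q_n$ for its $n$-step kernel. The partition function is
\[
  Z_N(f)=Z_N^\beta(f)\coloneqq\bE_f\Bigl[\prod_{n=1}^N\e^{\beta\omega(n,S_n)-\lambda(\beta)}\Bigr].
\]
As in \cite{BCT25,BTZ26}, the disorder strength is measured by
\[
  \vt(N,\beta)\coloneqq\pi R_N-\frac{\pi}{\sigma^2},\qquad\text{where}\quad
  \sigma^2=\sigma^2(\beta)\coloneqq\e^{\lambda(2\beta)-2\lambda(\beta)}-1,\quad
  R_N\coloneqq\sum_{n=1}^Nq_{2n}(0).
\]
Let $\Z^2_{\rm even}$ be the set of sites whose coordinates have an even sum. Denote by $\llbracket x\rrbracket$ the point of $\Z^2_{\rm even}$ closest to $x$, and by $[s]$ the even integer closest to $s$. Apart from textbook facts, the only result we quote is the one that defines the SHF. We take it in the normalization of \cite{BTZ26}.

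\begin{theorem}[\cite{CSZ23}]\label{thm:CSZ}
Let $\vt\in\R$, $t>0$ and $\sigma^2(\beta_N)=R_N^{-1}\bigl(1+\frac{\vt+o(1)}{\log N}\bigr)$. There is a random measure $\sZ_t^\vt$ on $\R^2$, with Lebesgue measure as its mean, such that for every $\varphi\in C_c^\infty(\R^2)$
\[
  \int_{\R^2}\varphi(x)\,Z^{\beta_N}_{[Nt]}\bigl(\delta_{\llbracket\sqrt Nx\rrbracket}\bigr)\dd x\longrightarrow\sZ_t^\vt(\varphi)\qquad\text{in law as }N\to\infty.
\]
The law of $\sZ_t^\vt$ does not depend on the law of $\omega$.
\end{theorem}

Let $U_R$ be the uniform distribution on $\{x\in\Z^2_{\rm even}:|x|\le R\}$. Theorem~\ref{thm:SHF} will follow from its discrete version, which is Theorem~1.5 of \cite{BTZ26}.

\begin{theorem}[Polymer started from a ball]\label{thm:polymer}
There are $C,c>0$, depending only on the law of $\omega$, such that, whenever $p,\beta\in(0,1)$, $N\in\N$ and $0\le R\le\sqrt N$,
\begin{align}
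  \EE\bigl[Z_N(U_R)^p\bigr]&\le C\,\EE\bigl[Z_N(U_R)^2\bigr]^{-c\,p(1-p)},\label{eq:pol1}\\
  \EE\bigl[Z_N(U_R)^p\bigr]&\le C\Bigl(1+\log\Bigl(1+\frac N{1+R^2}\Bigr)\cV\bigl(\e^{\vt(N,\beta)}\bigr)\Bigr)^{-c\,p(1-p)}.\label{eq:pol2}
\end{align}
\end{theorem}

\subsection{The method and its antecedents}

The proof in \cite{BTZ26} builds a multiscale proxy for the partition function and estimates its covariances under the size-biased law. The resulting bound is then improved by coarse-graining on growing scales. That proof also uses two substantial earlier theorems: the hypercontractive estimate \cite[Thm.~1.11]{CSZ25} and, for the decay in the supercritical regime, \cite[Thm.~2.2]{BCT25}. The latter has its own change of measure and coarse-graining.

We use neither theorem, and we never leave the original law of the disorder. Our starting point is an older argument for strong disorder in dimensions one and two, found in Liggett \cite[Ch.~IX]{Lig85} and in Comets, Shiga and Yoshida \cite{CSY03}. There, a fractional moment loses at each time step an amount proportional to the conditional variance, which is bounded below in terms of the spread of the polymer. With single time steps this detects only the bare coupling $\sigma^2$, which vanishes in the SHF limit.

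We run that argument on blocks of time, so that the variance contains the renormalized coupling. The obstacle is that the variance of a block might come from rare events. We remove it with two observations.
\begin{enumerate}
\item Smoothing the initial condition can only increase the half moment.
\item After smoothing by $m$ steps of the walk, with $m$ large, the variance is at least of order $m^{-1}$, while the third centered moment is $O(m^{-3/2})$.
\end{enumerate}
A Taylor bound then gives the contraction in Proposition~\ref{prop:key}, which is the main new ingredient.

For the third moment we start from the collision expansion of \cite{CSZ19} and reduce it to a sum over times, as is done there and in \cite{CZ23}. Exponential damping, and the principle that a change of colliding pair costs only a constant, come from \cite{DFT94,GQT21}; see \cite{CSZ23,CCR25} for polymers. Here the principle is verified by a Schur test in one integer variable. Coarse-graining appears only in its classical one-scale form \cite{CV06,Lac10,BCT25}, and only for the exponential decay at large times.

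\subsection{Overview of the article}

Section~\ref{sec:steps} derives the theorems from the one-step contraction and a finite-volume criterion. These are proved in Sections~\ref{sec:key} and~\ref{sec:coarse}. Section~\ref{sec:moments} contains the moment estimates. Throughout, $\beta\in(0,1)$. The positive constants $c,C$ depend only on the law of $\omega$ and may change from line to line.

\section{Main steps of the proof: contraction and iteration}\label{sec:steps}

\subsection{Key estimates}

Define the critical time scale and the effective coupling at time $x>0$ by
\[
  L\coloneqq\e^{\pi/\sigma^2}>1,\qquad v(x)\coloneqq\frac1{\log(1+L/x)}.
\]
The function $v$ is increasing. By elementary properties of the logarithm,
\begin{equation}\label{eq:v}
  v(x)\ge\frac xL,\qquad v(kx)\le k\,v(x)\quad\text{for real }k\ge1,\qquad \frac1{v(x)}-\frac1{v(4x)}\le\log4.
\end{equation}
Let $\cM(R)$ be the set of probability mass functions on $\Z^2\cap[-R,R]^2$. We express the decay through
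\[
  H\coloneqq\max\Bigl\{\frac{v(N\wedge L)}{v(1+R^2)},\ \e^{N/L}\Bigr\}.
\]
The first term accounts for small balls and the second for large times.

\begin{theorem}\label{thm:half}
For $N\in\N$, $0\le R\le\sqrt N$ and $f\in\cM(R)$, we have $\EE[Z_N(f)^{1/2}]\le CH^{-c}$.
\end{theorem}

The exponent $c$ is unspecified, so a rough comparison with the second moment is enough. It is proved in Section~\ref{sec:second}.

\begin{lemma}\label{lem:compare}
For $N\in\N$ and $R\ge0$, both $\EE[Z_N(U_R)^2]$ and $1+\log\bigl(1+\frac N{1+R^2}\bigr)\cV(\e^{\vt(N,\beta)})$ are at most $CH^C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:polymer}]
We interpolate in $p$, as in \cite{BTZ26}. For $Z=Z_N(U_R)$, the function $p\mapsto\log\EE[Z^p]$ is convex and vanishes at $0$ and $1$. Hence
\[
  \EE[Z^p]\le\EE[Z^{1/2}]^{2\min(p,1-p)}\le\EE[Z^{1/2}]^{2p(1-p)}.
\]
Now apply Theorem~\ref{thm:half} and Lemma~\ref{lem:compare}.
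\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SHF}]
Take Gaussian $\omega$ and $\beta_N$ as in Theorem~\ref{thm:CSZ}. Put $N'=[Nt]$, $R=r\sqrt{N'/t}\le\sqrt{N'}$ and $Y_N=Z_{N'}^{\beta_N}(U_R)$. Then $Y_N$ is the integral in Theorem~\ref{thm:CSZ} with the test function $\frac N2U_R(\llbracket\sqrt Nx\rrbracket)$, which tends to $\cU_r$ in $L^1(\R^2)$. All the random measures involved have Lebesgue measure as their mean. Approximating $\cU_r$ in $L^1$ by smooth functions therefore gives $Y_N\to Y\coloneqq\sZ_t^\vt(\cU_r)$ in law.

By Fatou's lemma, $\EE[Y^p]\le\liminf\EE[Y_N^p]$ and $\EE[Y^2]\le\liminf\EE[Y_N^2]$. Since the exponent in \eqref{eq:pol1} is negative, \eqref{eq:SHF1} follows. Moreover $N'/(1+R^2)\to t/r^2$, and $\vt(N',\beta_N)\to\vt+\log t$ because $q_{2n}(0)\sim1/(\pi n)$. Thus \eqref{eq:pol2} gives \eqref{eq:SHF2}.
\end{proof}

\subsection{Key steps of the proof of Theorem~\ref{thm:half}}

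\subsubsection*{Step 1: a one-step contraction}
For a finitely supported probability $\mu$ on $\Z^2$, set $\varrho(\mu)\coloneqq(\sum_x|x|^2\mu(x))^{1/2}$. Note that $\varrho(\mu*q_n)^2=\varrho(\mu)^2+n$.

\begin{proposition}[Key proposition]\label{prop:key}
There are constants $c_0\in(0,1)$ and $C_0\ge1$ with the following property. If $\ell\in\N$ and
\begin{equation}\label{eq:admissible}
  s\ge C_0\,\e^{C_0\ell/L}\,\ell,
\end{equation}
then every finitely supported probability $\mu$ satisfies
\[
  \EE\bigl[Z_\ell(\mu)^{1/2}\bigr]\le1-\frac{c_0\,\ell\,v(\ell)}{s+\varrho(\mu)^2}.
\]
\end{proposition}

To iterate this, fix a finitely supported initial law $f$. Let $u_n(x)$ be the contribution to $Z_n(f)$ of the paths with $S_n=x$, and let $\mu_n\coloneqq u_n/Z_n(f)$. We follow the two numbers
\[
  a_n\coloneqq\EE\bigl[Z_n(f)^{1/2}\bigr],\qquad
  b_n\coloneqq\EE\Bigl[\Bigl(\sum_x|x|^2u_n(x)\Bigr)^{1/2}\Bigr]=\EE\bigl[Z_n(f)^{1/2}\varrho(\mu_n)\bigr].
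\]
Let $\cF_n$ be generated by the disorder up to time $n$. Since $Z_n(f)$ is a martingale, $a_n$ is non-increasing, and $a_0=1$.

Given $\cF_n$, the ratio $Z_{n+\ell}(f)/Z_n(f)$ is a partition function of length $\ell$, started from $\mu_n$, in an independent environment. Apply Proposition~\ref{prop:key} to it, and use $(1+y^2)^{-1}\ge1-y$ with $y=\varrho(\mu_n)/\sqrt s$. Under \eqref{eq:admissible}, this gives
\begin{equation}\label{eq:a}
  a_{n+\ell}\le a_n-\frac{c_0\,\ell\,v(\ell)}s\Bigl(a_n-\frac{b_n}{\sqrt s}\Bigr).
\end{equation}
Also, $\EE[\sum_x|x|^2u_{n+\ell}(x)\mid\cF_n]=\sum_x|x|^2u_n(x)+\ell Z_n(f)$. By Jensen's inequality and subadditivity of the square root,
\begin{equation}\label{eq:b}
  b_{n+\ell}\le b_n+\sqrt\ell\,a_n\qquad\text{for all }n,\ell\ge0.
\end{equation}

\subsubsection*{Step 2: a finite-volume criterion}
For large times we also use the following standard fact.

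\begin{proposition}[Coarse-graining]\label{prop:coarse}
There is an absolute constant $\eps_*>0$ with the following property. Suppose that $M\in\N$ and that $\EE[Z_M(f)^{1/2}]\le\eps_*$ for all $f\in\cM(\sqrt M)$. Then $\EE[Z_N(f)^{1/2}]\le C\e^{-N/(2M)}$ for all $N\in\N$ and $f\in\cM(\sqrt N)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:half}}

We prove one bound for each of the two terms in $H$. Both bounds hold for every $N$, so together they give the theorem.

\subsubsection{The small-ball term}
We iterate over blocks of geometrically growing length. Put
\[
  \ell_j\coloneqq4^j\lfloor1+R^2\rfloor,\qquad n_j\coloneqq\sum_{i<j}\ell_i .
\]
Let $J\ge0$ be the smallest integer with $\ell_{J+1}>N\wedge L$. Then $n_J\le N$, and $\ell_j\le L$ for $j<J$. Fix a constant $K\ge4$ with $K^2\ge C_0\e^{C_0}$. For $j<J$ the pair $(\ell,s)=(\ell_j,K^2\ell_j)$ satisfies \eqref{eq:admissible}, and
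\[
  \eps_j\coloneqq c_0K^{-2}v(\ell_j)\le\tfrac12 .
\]
Set $\Pi_j\coloneqq\prod_{i<j}(1-\eps_i/2)$. We claim that
\begin{equation}\label{eq:induction}
  a_{n_j}\le\Pi_j\quad\text{and}\quad b_{n_j}\le2\sqrt{\ell_j}\,\Pi_j\qquad\text{for }0\le j\le J.
\end{equation}
This is true for $j=0$, since $b_0\le\sqrt2R$. If it is true for some $j<J$, then \eqref{eq:a} and \eqref{eq:b} give
\[
  a_{n_{j+1}}\le\Bigl(1-\eps_j+\frac{2\eps_j}K\Bigr)\Pi_j\le\Pi_{j+1},\qquad
  b_{n_{j+1}}\le3\sqrt{\ell_j}\,\Pi_j\le2\sqrt{\ell_{j+1}}\,\Pi_{j+1},
\]
where the last step uses $\Pi_{j+1}\ge\frac34\Pi_j$. This proves \eqref{eq:induction}.

By \eqref{eq:v},
\[
  \frac{v(\ell_{j+1})}{v(\ell_j)}\le1+v(\ell_{j+1})\log4\le\e^{6v(\ell_j)}.
\]
Also $v(\ell_0)\le v(1+R^2)$ and $v(N\wedge L)\le4v(\ell_J)$. With $c=c_0/(12K^2)$ we conclude that
\[
  a_N\le\Pi_J\le\exp\Bigl(-6c\sum_{j<J}v(\ell_j)\Bigr)\le\Bigl(\frac{v(\ell_0)}{v(\ell_J)}\Bigr)^c\le\Bigl(\frac{4\,v(1+R^2)}{v(N\wedge L)}\Bigr)^c .
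\]

\subsubsection{The large-time term}
We now iterate over blocks of equal length, in order to check the hypothesis of Proposition~\ref{prop:coarse}. Fix a new constant $K\ge1$ with $(3+1/c_0)/K\le\eps_*$, and put
\[
  \ell\coloneqq\lceil K^3L\rceil,\qquad k\coloneqq\bigl\lceil C_0\e^{2C_0K^3}\bigr\rceil,\qquad M\coloneqq k\ell,\qquad s\coloneqq K^2M.
\]
Since $\ell\le2K^3L$, condition \eqref{eq:admissible} holds and $M\le CL$. Since $v(\ell)\ge K^3$, the coefficient $c_0\ell v(\ell)/s$ in \eqref{eq:a} is at least $c_0K/k$.

Take an initial law in $\cM(\sqrt M)$. For $n\le M$, \eqref{eq:b} gives $b_n\le b_0+\sqrt n\le3\sqrt M$, and so $a_n-b_n/\sqrt s\ge a_M-3/K$. If $a_M>3/K$, summing \eqref{eq:a} over $n=0,\ell,\dots,(k-1)\ell$ yields
\[
  1\ge a_0-a_M\ge c_0K\,(a_M-3/K).
\]
In either case $a_M\le(3+1/c_0)/K\le\eps_*$. Proposition~\ref{prop:coarse} now gives $\EE[Z_N(f)^{1/2}]\le C\e^{-cN/L}$ for every $f\in\cM(\sqrt N)$. \qed

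\section{Proof of the key Proposition~\ref{prop:key}}\label{sec:key}

We need two moment bounds for a smoothed initial condition. They are proved in Section~\ref{sec:moments}.

\begin{lemma}\label{lem:moments}
Let $\mu$ be a finitely supported probability, and let $\ell,m\in\N$ satisfy $m\ge\max\{\ell,\varrho(\mu)^2\}$. Then $X\coloneqq Z_\ell(\mu*q_m)-1$ satisfies
\begin{align}
  \EE[X^2]&\ge c\,v(\ell)\,\frac\ell m,\label{eq:X2}\\
  \bigl|\EE[X^3]\bigr|&\le C\e^{C\ell/L}\,v(\ell)\Bigl(\frac\ell m\Bigr)^{3/2}.\label{eq:X3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $m=\lceil s+\varrho(\mu)^2\rceil$ and let $X$ be as in the lemma. If $C_0$ is large enough, then \eqref{eq:admissible}, \eqref{eq:X2} and \eqref{eq:X3} imply $\EE[X^3]\le\EE[X^2]$.

The variable $1+X=\sum_yq_m(y)Z_\ell(\mu(\cdot-y))$ is a convex combination of variables that all have the law of $Z_\ell(\mu)$. By concavity,
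\[
  \EE\bigl[Z_\ell(\mu)^{1/2}\bigr]\le\EE\bigl[\sqrt{1+X}\,\bigr].
\]
The fourth derivative of the square root is negative, so Taylor's formula gives
\[
  \sqrt{1+x}\le1+\frac x2-\frac{x^2}8+\frac{x^3}{16}\qquad\text{for all }x\ge-1.
\]
As $\EE[X]=0$, we obtain $\EE[Z_\ell(\mu)^{1/2}]\le1-\frac1{16}\EE[X^2]$. The proposition follows from \eqref{eq:X2} and $m\le2(s+\varrho(\mu)^2)$.
\end{proof}

\section{The coarse-graining estimate}\label{sec:coarse}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
Let $d=\lceil\sqrt M\rceil$, and tile $\Z^2$ by the squares $Q_y=dy+\{0,\dots,d-1\}^2$, $y\in\Z^2$. For a finitely supported measure $u$, put $\Phi(u)\coloneqq\sum_yu(Q_y)^{1/2}$.

Suppose first that the initial law $f$ is supported in $Q_0$. Then $\EE[u_M(Q_y)^{1/2}]$ is at most $\eps_*$ by hypothesis, and at most $\bP_f(S_M\in Q_y)^{1/2}$ by Jensen's inequality. Hoeffding's inequality for one coordinate of $S$ gives
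\[
  \EE[\Phi(u_M)]\le\sum_{y\in\Z^2}\min\bigl\{\eps_*,\ \e^{-(|y|_\infty-1)_+^2/4}\bigr\}.
\]
By dominated convergence, we can fix $\eps_*$ so that this sum is at most $\e^{-1}$.

Now let $f\in\cM(\sqrt N)$, and split $u_n$ into its restrictions to the squares. The map $u_n\mapsto u_{n+M}$ is linear and independent of $\cF_n$. The functional $\Phi$ is subadditive, homogeneous of degree $\frac12$ and invariant under shifts by $d\Z^2$. Hence $\EE[\Phi(u_{n+M})\mid\cF_n]\le\e^{-1}\Phi(u_n)$.

The support of $f$ meets at most $(2+2\sqrt{N/M})^2$ squares, so $\Phi(f)\le2+2\sqrt{N/M}$ by Cauchy--Schwarz. With $j=\lfloor N/M\rfloor$,
\[
  a_N\le a_{jM}\le\EE[\Phi(u_{jM})]\le\e^{-j}\bigl(2+2\sqrt{N/M}\bigr)\le C\e^{-N/(2M)}.\qedhere
\]
\end{proof}

\section{Second and third moment estimates}\label{sec:moments}

\subsection{Preliminaries}

The sum and the difference of the coordinates of $S$ are independent one-dimensional simple walks. Hence $q_{2n}(0)=\bigl(4^{-n}\binom{2n}n\bigr)^2$ and $\|q_n\|_\infty=q_{2\lceil n/2\rceil}(0)$. Wallis' inequalities then give, for $n\in\N$,
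\begin{equation}\label{eq:walk}
  \frac1{\pi(n+1)}\le q_{2n}(0)\le\frac1{\pi n},\qquad\|q_n\|_\infty\le\frac1{n+1},\qquad\log(n+1)-1\le\pi R_n\le\log n+1.
\end{equation}

The variables $\xi(n,x)\coloneqq\e^{\beta\omega(n,x)-\lambda(\beta)}-1$ are i.i.d.\ and centered, with variance $\sigma^2>0$. Their second and third moments are continuous in $\beta\in[0,1]$, and $\xi/\beta\to\omega$ in $L^3$ as $\beta\downarrow0$. So there are constants $\kappa>0$ and $\delta\in(0,\frac12)$ such that
\begin{equation}\label{eq:disorder}
  \bigl|\EE[\xi^3]\bigr|\le\kappa\sigma^2\quad\text{and}\quad 1/L\le1-2\delta\qquad\text{for all }\beta\in(0,1).
\end{equation}

Expanding the product $\prod_n(1+\xi(n,S_n))$ gives the usual chaos expansion
\begin{equation}\label{eq:chaos}
  Z_\ell(\nu)-1=\sum_{\emptyset\ne A\subset\{1,\dots,\ell\}\times\Z^2}\bP_\nu\bigl(S_n=x\text{ for all }(n,x)\in A\bigr)\prod_{(n,x)\in A}\xi(n,x).
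\end{equation}
Its terms are orthogonal. Separating the first point of $A$ and using $\|q_g\|_2^2=q_{2g}(0)$, we get
\begin{equation}\label{eq:variance}
  \Var[Z_\ell(\nu)]=\sum_{n=1}^\ell\|\nu*q_n\|_2^2\,V_{\ell-n},\qquad
  V_n\coloneqq\sum_{k\ge0}\sigma^{2(k+1)}\sum_{\substack{g_1,\dots,g_k\ge1\\g_1+\dots+g_k\le n}}\ \prod_{i=1}^kq_{2g_i}(0).
\end{equation}

One geometric series will bound both the second and the third moment. For $\eta>0$ set
\[
  G(\eta)\coloneqq\sum_{g\ge1}\frac{\e^{-\eta g}}{\pi g}+(3+\kappa)\pi\,\e^{-\eta}.
\]

\begin{lemma}\label{lem:series}
For each $\beta\in(0,1)$ and $\ell\in\N$ there is $\eta>0$ such that
\[
  W_\ell\coloneqq\sigma^2\e^{\eta\ell}\sum_{k\ge0}\bigl(\sigma^2G(\eta)\bigr)^k\le C\e^{C\ell/L}v(\ell).
\]
\end{lemma}

\begin{proof}
Let $B=\e^{(3+\kappa)\pi^2}$ and $z=\e^{-\eta}$. By convexity $B^z\le1-z+Bz$, so
\[
  \e^{\pi G(\eta)}=\frac{B^z}{1-z}\le1+\frac B{\e^\eta-1}\le1+\frac B\eta.
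\]
Choose $\eta$ so that $B/\eta=\delta(\ell\wedge L)$. Then $\eta\ell\le C(1+\ell/L)$. By \eqref{eq:disorder}, we also have $\e^{\pi G(\eta)}/L\le\min\{1-\delta,2\ell/L\}$. Taking logarithms,
\[
  \pi\bigl(\sigma^{-2}-G(\eta)\bigr)\ge\max\Bigl\{\delta,\log\frac L{2\ell}\Bigr\}\ge c\log\Bigl(1+\frac L\ell\Bigr).
\]
Thus the series converges, and $W_\ell=\e^{\eta\ell}/(\sigma^{-2}-G(\eta))$ obeys the stated bound.
\end{proof}

\subsection{The second moment: proofs of \eqref{eq:X2} and Lemma~\ref{lem:compare}}\label{sec:second}

\begin{lemma}\label{lem:V}
For $n\in\N$, we have $c\,v(n)\le V_{n-1}\le V_n\le C\e^{Cn/L}v(n)$.
\end{lemma}

\begin{proof}
The middle inequality is clear. Inserting the factor $\e^{\eta(n-g_1-\dots-g_k)}\ge1$ in \eqref{eq:variance} shows that $V_n\le W_n$, which gives the upper bound.

For the lower bound we use the classical truncated-mean estimate for a renewal function (see \cite{Eri73}). Put $m=\lfloor\e\,(n\wedge L)\rfloor$ and $D=\max\{\sigma^{-2},R_m\}$. Let $T_1,T_2,\dots$ be i.i.d., equal to $g$ with probability $q_{2g}(0)/D$ for $1\le g\le m$, and to $\infty$ otherwise. Let $\tau\le n$ be the first $k$ with $T_1+\dots+T_k\ge n$. Since $1/D\le\sigma^2$,
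\[
  \mathrm E[\tau]=\sum_{k\ge0}\mathrm P(T_1+\dots+T_k\le n-1)\le D\,V_{n-1}.
\]
We have $\sum_{i\le\tau}(T_i\wedge n)\ge n$, so Wald's identity and \eqref{eq:walk} give
\[
  n\le\mathrm E[\tau]\,\mathrm E[T_1\wedge n]\le V_{n-1}\bigl(n(D-R_m)+m/\pi\bigr).
\]
By \eqref{eq:walk} again, $\pi R_m\ge\log(n\wedge L)$. Therefore
\[
  \frac\pi{V_{n-1}}\le(\log L-\pi R_m)_++\frac mn\le\Bigl(\log\frac Ln\Bigr)_++\e\Bigl(1\wedge\frac Ln\Bigr)\le C\log\Bigl(1+\frac Ln\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:X2}]
For $n\le\ell$ we have $\varrho(\mu*q_{m+n})^2\le3m$. So $\mu*q_{m+n}$ gives mass at least $\frac12$ to the disc $\{|x|^2\le6m\}$, which contains at most $36m$ sites. By Cauchy--Schwarz, $\|\mu*q_{m+n}\|_2^2\ge1/(144m)$. Now \eqref{eq:variance}, Lemma~\ref{lem:V} and \eqref{eq:v} give
\[
  \EE[X^2]\ge\frac cm\sum_{n=1}^\ell v(n)\ge\frac cm\sum_{n=1}^\ell\frac n\ell\,v(\ell)\ge\frac{c\,\ell\,v(\ell)}{2m}.\qedhere
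\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Write $\Lambda=\log(1+\frac N{1+R^2})$ and $k=\max\{1,N/L\}\le H$. By concavity of the logarithm, $\Lambda\le k/v(1+R^2)$. By \eqref{eq:v}, $v(N)\le k\,v(N\wedge L)$. Hence $\Lambda v(N)\le H^3$. Since $\e^{N/L}\le H$, it suffices to bound $\Var[Z_N(U_R)]$ and $\Lambda\cV(\e^{\vt(N,\beta)})$ by $C\e^{CN/L}\Lambda v(N)$.

For the variance, note that
\[
  \|U_R*q_n\|_2^2\le\min\{\|U_R\|_\infty,\|q_n\|_\infty\}\le\frac C{n+1+R^2}.
\]
The sum of the right-hand side over $1\le n\le N$ is at most $C\Lambda$. The required bound follows from \eqref{eq:variance} and Lemma~\ref{lem:V}.

For the Volterra function, use $\Gamma(s+1)\ge\int_{1+T}^\infty y^s\e^{-y}\dd y\ge(1+T)^s\e^{-1-T}$. This gives
\[
  \cV(T)\le\frac{\e^{1+T}}{\log(1+1/T)}.
\]
By \eqref{eq:walk} we have $\e^{\vt(N,\beta)}\le\e N/L$. Hence $\cV(\e^{\vt(N,\beta)})\le\e^{1+\e N/L}v(\e N)\le\e^{2+\e N/L}v(N)$.
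\end{proof}

\subsection{The third moment: proof of \eqref{eq:X3}}

\subsubsection*{Expansion over meetings}
Multiply three copies of \eqref{eq:chaos} with $\nu=\mu*q_m$, and take the expectation. A triple $(A_1,A_2,A_3)$ contributes only if each point of its union lies in at least two of the sets. Each $A_i$ has at most one point at any given time, so the same is then true of the union. The triple is therefore described by
\[
  \text{times }1\le n_1<\dots<n_k\le\ell,\qquad\text{sites }x_1,\dots,x_k,\qquad\text{labels }I_j\coloneqq\{i:(n_j,x_j)\in A_i\},
\]
where $|I_j|\in\{2,3\}$. We say that the walks in $I_j$ \emph{meet} at time $n_j$. Every walk takes part in some meeting, because the sets $A_i$ are non-empty.

The $j$-th meeting contributes the factor $\EE[\xi^{|I_j|}]$ and one incoming kernel for each walk in $I_j$. This kernel is $q_{n_j-n_{j'}}(x_j-x_{j'})$ if the previous meeting of that walk was the $j'$-th. If the walk has no previous meeting, the kernel is $(\mu*q_{m+n_j})(x_j)$, and we date its previous meeting at time $-m$. In both cases the kernel is a probability mass function in $x_j$. By \eqref{eq:walk} it is bounded by $(1+\text{elapsed time})^{-1}$.

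If $I_j$ is a pair, let $h_j$ be the time elapsed at $n_j$ since the last meeting of the third walk. If $|I_j|=3$, put $h_j=0$. These numbers do not depend on the sites.

\subsubsection*{Summing over the sites}
Sum over $x_k,x_{k-1},\dots,x_1$ in this order. When $x_j$ is summed, it appears only in its own incoming kernels. We bound that sum, multiplied by $|\EE[\xi^{|I_j|}]|$, by a number $w_j$ that does not depend on the remaining sites. For $j\ge2$, write $g=n_j-n_{j-1}$ and $h=h_{j-1}$. There are three cases:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
  &w_j&h_j\\\hline
  I_j\text{ is a pair and }I_j=I_{j-1}&\sigma^2/(\pi g)&h+g\\
  I_j\text{ is a pair and }I_j\ne I_{j-1}&\sigma^2/(g+h+1)&g\\
  I_j=\{1,2,3\}&\kappa\sigma^2/\bigl(g\,(g+h+1)\bigr)&0
\end{array}
\]
In the first case both kernels equal $q_g(x_j-x_{j-1})$, and the sum is $q_{2g}(0)$. In the other two cases, $I_j$ contains a walk whose elapsed time is $g+h$, and we bound its kernel by $1/(g+h+1)$. In the third case we also bound a second kernel by $1/g$. The remaining kernel sums to one.

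In the same way, if $I_1$ is a pair we may take $w_1=\sigma^2/m$, and then $h_1\ge m$. If $|I_1|=3$ we may take $w_1=\kappa\sigma^2/m^2$.

\subsubsection*{Summing over the times and labels}
We use the test function $\phi(h)\coloneqq(1+h)^{-1/2}$. As in the usual proof of Hilbert's inequality,
\[
  \sum_{g\ge1}\frac1{(g+h+1)\sqrt g}\le\int_0^\infty\frac{\mathrm dy}{(y+h+1)\sqrt y}=\pi\,\phi(h).
\]
Let $\eta$ be given by Lemma~\ref{lem:series}. For any $I_{j-1}$ and $h=h_{j-1}$, the table yields
\begin{equation}\label{eq:schur}
\begin{split}
  \sum_{g\ge1}\sum_{I_j}\e^{-\eta g}\,w_j\,\phi(h_j)
  &\le\sigma^2\phi(h)\sum_{g\ge1}\frac{\e^{-\eta g}}{\pi g}+(3+\kappa)\sigma^2\e^{-\eta}\sum_{g\ge1}\frac1{(g+h+1)\sqrt g}\\
  &\le\sigma^2G(\eta)\,\phi(h).
\end{split}
\end{equation}
For the first meeting,
\begin{equation}\label{eq:first}
  \sum_{n_1=1}^\ell\sum_{I_1}w_1\,\phi(h_1)\le(3+\kappa)\,\sigma^2\,\ell\,m^{-3/2}.
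\end{equation}

Every walk has a meeting at some time in $\{1,\dots,\ell\}$, so $h_k\le\ell-1$. Hence each term of the expansion satisfies
\[
  1\le\sqrt\ell\,\phi(h_k)\,\e^{\eta\ell}\prod_{j=2}^k\e^{-\eta(n_j-n_{j-1})}.
\]
Multiply $w_1\cdots w_k$ by this factor. Then drop the requirements that $n_2,\dots,n_k\le\ell$ and that every walk has a meeting. Applying \eqref{eq:schur} for $j=k,\dots,2$, and then \eqref{eq:first}, we obtain
\[
  \bigl|\EE[X^3]\bigr|\le(3+\kappa)\Bigl(\frac\ell m\Bigr)^{3/2}\sigma^2\e^{\eta\ell}\sum_{k\ge1}\bigl(\sigma^2G(\eta)\bigr)^{k-1}=(3+\kappa)\Bigl(\frac\ell m\Bigr)^{3/2}W_\ell.
\]
Lemma~\ref{lem:series} now gives \eqref{eq:X3}. \qed

\begin{thebibliography}{CCR25}

\bibitem[BCT25]{BCT25} Q.~Berger, F.~Caravenna and N.~Turchi, \emph{Strong disorder for Stochastic Heat Flow and 2D directed polymers}, arXiv:2508.02478.

\bibitem[BTZ26]{BTZ26} Q.~Berger, N.~Turchi and N.~Zygouras, \emph{Fractional moments of the Stochastic Heat Flow and 2D directed polymers}, arXiv:2608.13359.

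\bibitem[CCR25]{CCR25} F.~Caravenna, F.~Cottini and M.~Rossi, \emph{Quasi-critical fluctuations for 2d directed polymers}, arXiv:2307.02453.

\bibitem[CSZ19]{CSZ19} F.~Caravenna, R.~Sun and N.~Zygouras, \emph{On the moments of the $(2+1)$-dimensional directed polymer and stochastic heat equation in the critical window}, Comm. Math. Phys. \textbf{372} (2019).

\bibitem[CSZ23]{CSZ23} F.~Caravenna, R.~Sun and N.~Zygouras, \emph{The critical 2d Stochastic Heat Flow}, Invent. Math. \textbf{233} (2023).

\bibitem[CSZ25]{CSZ25} F.~Caravenna, R.~Sun and N.~Zygouras, \emph{Singularity and regularity of the critical 2D Stochastic Heat Flow}, arXiv:2504.06128.

\bibitem[CSY03]{CSY03} F.~Comets, T.~Shiga and N.~Yoshida, \emph{Directed polymers in a random environment: path localization and strong disorder}, Bernoulli \textbf{9} (2003).

\bibitem[CV06]{CV06} F.~Comets and V.~Vargas, \emph{Majorizing multiplicative cascades for directed polymers in random media}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{2} (2006).

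\bibitem[CZ23]{CZ23} C.~Cosco and O.~Zeitouni, \emph{Moments of partition functions of 2D Gaussian polymers in the weak disorder regime -- I}, arXiv:2112.03767.

\bibitem[DFT94]{DFT94} G.~Dell'Antonio, R.~Figari and A.~Teta, \emph{Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60} (1994).

\bibitem[Eri73]{Eri73} K.~B.~Erickson, \emph{The strong law of large numbers when the mean is undefined}, Trans. Amer. Math. Soc. \textbf{185} (1973).

\bibitem[GQT21]{GQT21} Y.~Gu, J.~Quastel and L.-C.~Tsai, \emph{Moments of the 2D SHE at criticality}, Probab. Math. Phys. \textbf{2} (2021).

\bibitem[Hua26]{Hua26} J.~Huang, \emph{Fractional moments of small-ball masses for the Stochastic Heat Flow}, arXiv:2608.01141.

\bibitem[Lac10]{Lac10} H.~Lacoin, \emph{New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$}, Comm. Math. Phys. \textbf{294} (2010).

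\bibitem[Lig85]{Lig85} T.~M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem[LX26]{LX26} Z.~Liu and Z.~Xie, \emph{Moments comparison inequalities for critical 2d Stochastic Heat Flow, polymers and GMC}, arXiv:2609.12820.

\end{thebibliography}

\end{document}
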